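\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{latexsym,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\ltb}{\beta_1}
\DeclareMathOperator{\DEF}{def}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The cost and the deficiency of K\"ahler groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Kotschick's classification of K\"ahler groups of deficiency at least two to all groups of cost greater than one.
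It follows that the cost of every infinite K\"ahler group is one plus its first $\ell^2$-Betti number, which answers a question
of Gaboriau for these groups. We also show that, up to a perfect kernel, Kotschick's classification persists in deficiency zero
when the first Betti number is at least four.
\end{abstract}

\maketitle

\section{Introduction}

A finitely presentable group $\G$ has deficiency $\DEF(\G)\geq k$ if it has a presentation with at least $k$ more generators than relators.
Fundamental groups of compact K\"ahler manifolds rarely have so few relators. Completing work of Green--Lazarsfeld~\cite{GL} and
Gromov~\cite{Gr}, Kotschick proved:

\begin{thm}{\rm (Kotschick~\cite{K})}\label{t:K}
The K\"ahler groups of deficiency $\geq 2$ are exactly the orbifold fundamental groups of compact curves of genus $\geq 2$.
\end{thm}

The deficiency is the smallest of three related invariants. For an infinite finitely presentable group one has
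\begin{equation}\label{eq:chain}
\DEF(\G)\ \leq\ 1+\ltb(\G)\ \leq\ \cost(\G)\ ,
\end{equation}
where $\ltb$ is the first $\ell^2$-Betti number, and the cost is the measure-theoretic number of generators introduced by
Levitt~\cite{Le} and Gaboriau~\cite{G1}. The second inequality is due to Gaboriau~\cite{G2}, who asked whether it is always an
equality. As far as we know, this question is open.

Gromov~\cite{Gr} showed that a K\"ahler group with $\ltb>0$ is commensurable with a surface group; see also~\cite{ABR,ABCKT}.
Both his argument and Kotschick's depend on non-zero $\ell^2$-cohomology. Our main result is a classification under a hypothesis on the last
term of~\eqref{eq:chain} only.

\begin{thm}\label{t:main}
A group $\G$ of cost $>1$ is the fundamental group of a compact K\"ahler manifold $X$ if and only if there is an exact sequence
\begin{equation}\label{eq:seq}
1\longrightarrow K\longrightarrow\G\longrightarrow\pi_1^{orb}(C)\longrightarrow 1
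\end{equation}
with $K$ finite and $C$ a compact hyperbolic orbifold curve. The sequence is induced by a holomorphic map $X\longrightarrow C$ with
connected fibers.

The same holds if $X$ is allowed to be any normal compact complex space bimeromorphic to a K\"ahler manifold, for example a normal projective variety.
\end{thm}

Theorem~\ref{t:K} follows from this by~\eqref{eq:chain} and two elementary lemmas~\cite[Lemmas~2 and~4]{K}, which show that in deficiency $\geq 2$
the finite group $K$ is trivial and the genus is at least two. We also obtain the answer to Gaboriau's question for K\"ahler groups:

\begin{cor}\label{c:cost}
Every infinite K\"ahler group satisfies $\cost(\G)=1+\ltb(\G)$. Its cost is one unless it has a surface group of genus $\geq 2$ as a subgroup
of finite index.
\end{cor}

We deduce Theorem~\ref{t:main} from a statement about arbitrary quotients of K\"ahler groups. For $\ltb(\G)>0$ this is the theorem of
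Gromov and Arapura--Bressler--Ramachandran~\cite{Gr,ABR}.

\begin{thm}\label{t:cover}
Let $\hX\longrightarrow X$ be a connected Galois covering of a compact K\"ahler manifold, with Galois group $\G$ of cost $>1$.
Then $\hX$ admits a proper holomorphic map with connected fibers onto a Riemann surface, and $X$ fibers over a hyperbolic orbifold curve.
\end{thm}

Thus, if $X$ has no such fibration, then every infinite quotient of $\pi_1(X)$ has cost one.

Two cases of Theorem~\ref{t:main} are accessible to known results. Kazhdan groups have cost at most one by a theorem of Hutchcroft and Pete~\cite{HP}.
If $\G$ has a finite index subgroup with $b_1>0$, one can combine the fibration theorems of Napier--Ramachandran~\cite{NR} and Delzant~\cite{De} with
Gaboriau's theorem on normal subgroups. We use all of these results, but the general case needs a different idea.
Following Mok~\cite{Mok} and Korevaar--Schoen~\cite{KS}, the failure of Kazhdan's property gives a pluriharmonic map from $\hX$ to a Hilbert space.
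We take two independent Gaussian linear functionals of this map, and a sparse family of level sets of each. If the map has complex rank $\geq 2$,
then the Hodge index theorem singles out a component of the union of these level sets, and this forces the cost to be one.
The argument is a probabilistic version of the classical proof that a nef and big divisor is connected. In rank one we show that the
level sets contain leaves which are either compact or again force the cost to be one. This part is close in spirit to Simpson's work~\cite{Si}.

The hypothesis of Theorem~\ref{t:K} can also be weakened by lowering the deficiency itself. In deficiency one the Albanese image is still a
curve by~\cite{K}. In deficiency zero the inequalities~\eqref{eq:chain} say nothing, and yet we have:

\begin{thm}\label{t:zero}
Let $X$ be a compact K\"ahler manifold whose fundamental group $\G$ has $\DEF(\G)\geq 0$ and $b_1(\G)\geq 4$. Then the Albanese image of $X$ is a
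curve $C$, and the kernel of $\G\longrightarrow\pi_1^{orb}(C)$ is a finitely generated perfect group. In particular, if $\G$ is residually solvable
or locally indicable, then $\G\cong\pi_1^{orb}(C)$. Neither of the two numerical hypotheses can be weakened.
\end{thm}

Sections~\ref{s:cost} and~\ref{s:hodge} contain background on cost and on Hodge theory. The cases of rank at least two and of rank one are treated
in Sections~\ref{s:walls} and~\ref{s:one}, and Theorems~\ref{t:main} and~\ref{t:cover} are proved in Section~\ref{s:main}.
Section~\ref{s:zero}, which can be read independently, proves Theorem~\ref{t:zero}.

\section{Background on cost}\label{s:cost}

Let $\G$ be an infinite finitely generated group. A random object is called invariant if its law is $\G$-invariant.
We use the probabilistic definition of cost, as in~\cite{HP}: $\cost(\G)$ is the infimum of one half of the expected degree of the
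identity, taken over all invariant random connected graphs with vertex set $\G$. (For finite groups this is less than one.)

\begin{prop}{\rm (Gaboriau~\cite{G1,G2,G3})}\label{p:G}
\begin{enumerate}
\item One has $\cost(\G)\geq 1+\ltb(\G)$, with equality for surface groups.
\item If $\G'\subset\G$ has finite index, then $\cost(\G')-1=[\G:\G'](\cost(\G)-1)$.
\item If $\G$ is amenable, or has an infinite finitely generated normal subgroup of infinite index, then $\cost(\G)=1$.
\end{enumerate}
\end{prop}

\begin{thm}{\rm (Hutchcroft--Pete~\cite{HP})}\label{t:HP}
Infinite countable groups with Kazhdan's property {\rm (T)} have cost one.
\end{thm}

Fix the Cayley graph of $\G$ for a finite symmetric generating set $T$. The next lemma combines the criterion for cost one used in~\cite{HP} with
the standard sprinkling argument of percolation theory.

\begin{lem}\label{l:sparse}
Suppose that for every $\delta>0$ there is an invariant random subset $A\subset\G$ with $\PP(1\in A)\leq\delta$ which almost surely has the
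following properties: $A$ is non-empty, and any two distinct components of $A$ are joined in the Cayley graph by infinitely many disjoint paths
of bounded length. Then $\cost(\G)=1$.
\end{lem}
\begin{proof}
Add each element of $\G$ to $A$ independently with probability $\delta$. Almost surely, for each of the countably many pairs of components, one of the
joining paths is added completely. So $A$ lies in a single component $A'$ of the enlarged set. This is an invariant random connected set with
$\PP(1\in A')\leq 2\delta$. Keep all edges of the Cayley graph inside $A'$. Join each $\gamma\notin A'$ to $\gamma t$, where $t$ is the first element
of $T$, in a fixed ordering, for which $\gamma t$ is closer to $A'$. The result is an invariant random connected graph on $\G$. By invariance, the
edges of the second kind have the same expected in-degree as out-degree. Hence $\cost(\G)\leq 1+\vert T\vert\delta$.
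\end{proof}

\section{Hodge theory with Hilbert space coefficients}\label{s:hodge}

In this section and the next two, $(X,\omega)$ is a compact K\"ahler manifold of dimension $n\geq 2$, and $\hX$ is a connected Galois covering with
infinite group $\G$. We write $d^c=i(\bar\partial-\partial)$, and $\Lambda$ for contraction with $\omega$.

Let $\KK$ be a separable real Hilbert space with an orthogonal representation of $\G$. Equivariant $\KK$-valued forms on $\hX$ are forms on $X$ with
values in a flat bundle. Local elliptic estimates and Sobolev embeddings hold for them, as one sees by summing over an orthonormal basis.
For a smooth equivariant real $(1,1)$-form $\eta$, diagonalizing each coordinate at a point gives
\begin{equation}\label{eq:HR}
I(\eta):=\int_X\langle\eta\wedge\eta\rangle\wedge\omega^{n-2}=(n-2)!\,\big(\Vert\Lambda\eta\Vert^2-\Vert\eta\Vert^2\big)\ ,
\end{equation}
where the norms are $L^2$-norms on $X$. The Hodge index theorem takes the following form.

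\begin{lem}\label{l:index}
If $\eta$ is closed and $I(\eta)>0$, then $\KK$ contains a non-zero invariant vector.
\end{lem}
\begin{proof}
Suppose there is no such vector. On sections of the flat bundle, $\Lambda dd^c$ is a non-zero multiple of the Laplacian. An $L^2$-section orthogonal to its image
is harmonic, hence smooth, hence parallel by integration by parts, and therefore zero. So there are smooth sections $\phi_k$ with
$\Lambda dd^c\phi_k\to\Lambda\eta$ in $L^2$. By Stokes' theorem and~\eqref{eq:HR},
$$
I(\eta)=I(\eta-dd^c\phi_k)\leq (n-2)!\,\Vert\Lambda\eta-\Lambda dd^c\phi_k\Vert^2\longrightarrow 0\ ,
$$
a contradiction.
\end{proof}

Call a smooth map $F\colon\hX\longrightarrow\HH$ to a separable real Hilbert space \emph{admissible} if it is non-constant and pluriharmonic, and
$dF$ is equivariant for an orthogonal representation of $\G$ on $\HH$.

\begin{lem}{\rm (cf.~\cite{Mok,KS,Sh})}\label{l:map}
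If $\G$ does not have property {\rm (T)}, then there is an admissible map.
\end{lem}
\begin{proof}
By Shalom~\cite{Sh}, a finitely generated group without property (T) has an orthogonal representation $\HH$ with non-zero reduced first cohomology.
Thus $\G$ acts on $\HH$ by affine isometries without almost fixed points. Choose a smooth map $F^{0}\colon\hX\longrightarrow\HH$ equivariant for this action,
and let $\alpha$ be the projection of $dF^{0}$ to the orthogonal complement of the exact forms with values in the flat bundle.
Then $\alpha$ is closed and coclosed, so smooth, and is the $L^2$-limit of the differentials of equivariant maps $F^{k}$.

Let $a_k$ be the average of $F^{k}$ over a fixed ball. By the Poincar\'e inequality, $F^{k}-a_k$ converges locally in $L^2$ to a map $F$ with $dF=\alpha$.
If $\alpha$ were zero, we would have $\gamma a_k-a_k\to 0$ for all $\gamma$, which is excluded. So $F$ is non-constant and harmonic.
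Finally, $\eta=dd^cF$ has $\Lambda\eta=0$, and $I(\eta)=0$ because $d^cF$ is equivariant. By~\eqref{eq:HR} it vanishes.
\end{proof}

Let $F_1,F_2,\ldots$ be the coordinates of an admissible map in an orthonormal basis. The $\partial F_j$ are closed holomorphic one-forms.
We say that $F$ has \emph{rank one} if $\partial F_j\wedge\partial F_k\equiv 0$ for all $j$ and $k$, and \emph{rank $\geq 2$} otherwise.

\section{Random level sets}\label{s:walls}

Fix an admissible map $F$. Choose a relatively compact connected open set $D\subset\hX$ whose translates cover $\hX$, and use the generating set
$T=\{\gamma\neq 1\mid\gamma D\cap D\neq\emptyset\}$. For $Y\subset\hX$ put
$$
[Y]=\{\gamma\in\G\mid\gamma D\cap Y\neq\emptyset\}\ .
$$
If $Y$ is connected, then $[Y]$ is connected in the Cayley graph.

Let $\xi_1,\xi_2,\ldots$ be independent standard Gaussian variables, and set $u=\sum_j\xi_jF_j$. On every ball $\sum_j\Vert F_j\Vert^2_{L^2}$ is finite, so
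the series almost surely converges locally in $L^2$. By elliptic estimates it converges in $C^\infty$, the sum is pluriharmonic, and its $C^k$-norms on compact
sets have finite moments of all orders. Almost surely $u$ is non-constant. The centered Gaussian field $du$ has covariance $\langle dF(v),dF(v')\rangle$, and
so its law is invariant.

Given a small $\varepsilon>0$, let $\theta$ be uniformly distributed in $\R/\Z$ and independent of $u$, and consider
$$
\varepsilon u+\theta\colon\hX\longrightarrow\R/\Z\ .
$$
This random map is invariant, since, conditionally on its differential, its value at any given point is uniformly distributed.
Let $w=(w_1,w_2)$ be a pair of independent copies of it. We regard the law $\PP$ of $w$ as an invariant measure on the space $\Omega$ of pairs of smooth maps
to $\R/\Z$. Fix an open arc $J\subset\R/\Z$ of length $\varepsilon$, and define
$$
U=U_w=w_1^{-1}(J)\cup w_2^{-1}(J)\ .
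$$
Conditionally on $u$, the image of $D$ under $\varepsilon u+\theta$ lies in a uniformly placed arc of length $\varepsilon\osc_Du$. Therefore
\begin{equation}\label{eq:density}
\PP(1\in[U])\leq 2\varepsilon\,(1+\EE\osc_Du)\ ,
\end{equation}
which tends to zero with $\varepsilon$.

Although $U$ is sparse, it carries non-trivial cohomology. Choose a smooth function $\rho\geq 0$ on $\R/\Z$ with integral one and compact support in $J$,
and a function $h$ on $\R/\Z$ with $h'=\rho-1$. The real $(1,1)$-forms
$$
\sigma_j=dw_j\wedge d^cw_j=2i\,\partial w_j\wedge\bar\partial w_j\ ,\qquad\tau_j=\rho(w_j)\,\sigma_j\qquad(j=1,2)
$$
are closed, because $dd^cw_j=0$. The support of $\tau_j$ is contained in $U$, and
$$
\tau_j-\sigma_j=d\big(h(w_j)\,d^cw_j\big)\ ,\qquad
\tau_1\wedge\tau_2-\sigma_1\wedge\sigma_2=d\big(h(w_1)\,d^cw_1\wedge\tau_2+\sigma_1\wedge h(w_2)\,d^cw_2\big)\ .
$$
Let $E\subset\Omega$ be a $\G$-invariant event. Integrating any of these forms or primitives over $E$ gives a smooth $\G$-invariant form on $\hX$, that is,
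a form on $X$. So Stokes' theorem gives
\begin{align}
\int_X\EE[1_E\,\tau_1]\wedge\omega^{n-1}&=\int_X\EE[1_E\,\sigma_1]\wedge\omega^{n-1}\ ,\label{eq:deg}\\
\int_X\EE[1_E\,\tau_1\wedge\tau_2]\wedge\omega^{n-2}&=\int_X\EE[1_E\,\sigma_1\wedge\sigma_2]\wedge\omega^{n-2}\ .\label{eq:square}
\end{align}
The right-hand side of~\eqref{eq:deg} is positive if $\PP(E)>0$. Taking $E=\{U=\emptyset\}$, we see that $U$ is almost surely non-empty.

\begin{prop}\label{p:two}
If there is an admissible map of rank $\geq 2$, then $\cost(\G)=1$.
\end{prop}
\begin{proof}
Let $\mathcal C$ be the set of pairs $(w,V)$, where $V$ is a component of $U_w$. Labelling each component by the first point of a fixed dense sequence in $\hX$
that it contains identifies $\mathcal C$ with a Borel subset of $\Omega\times\mathbb N$. The product of $\PP$ with counting measure restricts to a
$\G$-invariant measure on $\mathcal C$. For an invariant event $E$ with $\PP(E)>0$, let $\KK_E$ be the orthogonal representation of $\G$ on the real
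$L^2$-functions on the part of $\mathcal C$ lying over $E$. We claim that $\KK_E$ has a non-zero invariant vector.

Set $\tau=\tau_1+\tau_2$. Its support is a closed subset of $\hX$ contained in $U_w$, so $1_V\tau$ is smooth and closed for every component $V$.
The forms $1_V\tau$, indexed by $(w,V)$ with $w\in E$, make up an equivariant closed $(1,1)$-form $\eta$ with values in $\KK_E$. It is smooth: the components are
disjoint, so the square of any local Sobolev norm of $\eta$ is at most the expected square of the same norm of $\tau$, which is finite.
Since $\tau_j\wedge\tau_j=0$, we have
$$
\langle\eta\wedge\eta\rangle=\EE\Big[1_E\sum_V1_V\,\tau\wedge\tau\Big]=2\,\EE[1_E\,\tau_1\wedge\tau_2]\ .
$$
By~\eqref{eq:square}, the number $I(\eta)$ is a positive multiple of
$$
\int_X\EE\big[1_E\,\vert\partial w_1\wedge\partial w_2\vert^2\big]\,\omega^n\ .
$$
Choose a point $x$ at which some $\partial F_j\wedge\partial F_k$ is non-zero. Then $\partial w_1(x)$ and $\partial w_2(x)$ are independent non-degenerate
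Gaussian vectors in the real span of the $\partial F_j(x)$, on which the wedge product is not identically zero. So $\partial w_1\wedge\partial w_2$ is almost
surely non-zero at $x$. Hence $I(\eta)>0$, and Lemma~\ref{l:index} proves the claim.

If $\kappa\in\KK_E$ is a non-zero invariant vector, then $\{w\mid 0<\sum_V\kappa(w,V)^2<\infty\}$ is an invariant subset of $E$ of positive probability.
By exhaustion, $\Omega$ is up to a null set a countable disjoint union of events of this form. On each of them choose a component $V$ of $U_w$ at random, with
probability proportional to $\kappa(w,V)^2$. Then $[V]$ is an invariant random non-empty connected subset of $[U]$. The proposition follows
from~\eqref{eq:density} and Lemma~\ref{l:sparse}.
\end{proof}

\section{Maps of rank one}\label{s:one}

Now let $F$ be an admissible map of rank one. On the universal covering of $X$ the form $2\partial F$ has a holomorphic primitive $G$ with values in
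$\HH\otimes\C$ and real part $F$. It is equivariant for an action of $\pi_1(X)$ by affine isometries. The elements of $\pi_1(\hX)$ acting trivially, that
is, the loops on which $\partial F$ has zero period, form a normal subgroup of $\pi_1(X)$. Let
$$
X_0\longrightarrow\hX\longrightarrow X
$$
be the corresponding covering, with Galois group $\G_0$ over $X$. Then $G$ is defined on $X_0$ and is $\G_0$-equivariant. By a \emph{leaf} we mean a connected
component of a fiber of $G\colon X_0\longrightarrow\HH\otimes\C$.

We recall the local structure of $G$; cf.~\cite{MM}. Let $f$ be a non-constant coordinate of $G$. Near a point $x$ write $f-f(x)=\zeta^m$ with $m$ maximal.
The multiplicities of the irreducible factors of the germ $\zeta$ have no common divisor, so its Milnor fiber is connected~\cite[Ch.~3]{Di}.
Thus $\zeta$ maps a Milnor neighborhood $B$ of $x$ onto a disk, with connected fibers, and is a submersion away from the central fiber.
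Since $dG\wedge d\zeta=0$, the map $G$ is constant on the smooth fibers, and by Riemann's extension theorem
\begin{equation}\label{eq:chart}
G\vert_B=\varphi\circ\zeta
\end{equation}
for a non-constant holomorphic map $\varphi$ on the disk. In particular, the leaves are also the connected components of the fibers of $f$.

\begin{lem}\label{l:leaves}
Any two leaves are at finite Hausdorff distance from each other.
\end{lem}
\begin{proof}
Choose finitely many triples $(B_i,\zeta_i,\varphi_i)$ as in~\eqref{eq:chart}, and compact sets $Q_i\subset B_i$ whose $\G_0$-translates cover $X_0$.
Choose $\delta>0$ so that the closed $3\delta$-neighborhood $Q_i'$ of $Q_i$ is contained in $B_i$. There are constants $s,r>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $y$ is within distance $\delta$ of $Q_i$, then every path in $\C$ of diameter $<s$ starting at $\zeta_i(y)$ lifts through $\zeta_i$ to a path
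which starts at $y$ and stays in the $\delta$-ball around $y$.
\item[(b)] If a connected subset of $\zeta_i(Q_i')$ has image of diameter $<r$ under $\varphi_i$, then it has diameter $<s$.
\end{enumerate}
By compactness it suffices to prove (a) for $y$ near a given point $y_0$. Take a small coordinate disk through $y_0$ on whose boundary $\zeta_i\neq\zeta_i(y_0)$.
There is an $s>0$ such that, for $y$ near $y_0$, we have $\vert\zeta_i-\zeta_i(y)\vert>s$ on the boundary of the parallel disk through $y$. The restriction of
$\zeta_i$ to that disk is then a finite branched covering over the disk of radius $s$ around $\zeta_i(y)$, and so paths lift.
If (b) failed for every $r$, a Hausdorff limit would give a non-trivial continuum on which some $\varphi_i$ is constant, which is impossible.

Call a path $c\colon[0,1]\longrightarrow X_0$ \emph{short} if it stays in the $\delta$-ball around $c(0)$, and $G\circ c$ has diameter $<r$.
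Let $\mathcal L$ and $\mathcal L'$ be leaves. We claim that if one point of $\mathcal L$ is joined to $\mathcal L'$ by a short path, then all points are.

As $\mathcal L$ is connected, it is enough to find, for every $y\in\mathcal L$, a neighborhood $N$ of $y$ in $\mathcal L$ in which this property passes from any point to
any other. By equivariance we may assume that $y\in Q_i$. The fibers of $\varphi_i$ are discrete, so $\zeta_i$ is constant on a neighborhood $N$ of $y$ in $\mathcal L$,
which we take inside the $\delta$-ball around $y$. Let $x,x'\in N$, and let $c$ be a short path from $x$ to $\mathcal L'$. It lies in $Q_i'$, so $\zeta_i\circ c$ has
diameter $<s$ by~(b). By~(a) there is a path $c'$ from $x'$, in the $\delta$-ball around $x'$, with $\zeta_i\circ c'=\zeta_i\circ c$. Then $G\circ c'=G\circ c$, so $c'$ is
short. Its endpoint is in the same fiber of $\zeta_i$ as $c(1)$, and this fiber is connected. Thus $c'(1)\in\mathcal L'$, proving the claim.

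Since $\vert dG\vert$ is bounded, all paths of length less than some constant are short. By the claim, the leaves through the endpoints of such a path are at Hausdorff
distance $\leq\delta$. Any two points of $X_0$ are connected by a finite chain of such paths.
\end{proof}

\begin{prop}\label{p:one}
Let $F$ be admissible of rank one, and assume $\cost(\G)>1$. Suppose that there is a continuous map $\Phi$ on $\hX$ which is constant on the image of each leaf,
and that some component $Z$ of a fiber of $\Phi$ is a closed submanifold on which $\partial F$ restricts to zero. Then $\hX$ admits a proper holomorphic map with
connected fibers onto a Riemann surface.
\end{prop}
\begin{proof}
By Lemma~\ref{l:leaves}, the images $Y\subset\hX$ of the leaves are either all bounded or all unbounded. Suppose they are unbounded. Then the sets $[Y]$ are
infinite connected subsets of the Cayley graph at finite Hausdorff distance from each other. As $F$ is constant on each $Y$, so are $w_1$ and $w_2$. Hence
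the random set $U$ of Section~\ref{s:walls} is a union of sets $Y$, and every component of $[U]$ contains some $[Y]$. It follows that any two components of $[U]$
are joined by infinitely many disjoint paths of bounded length. Now~\eqref{eq:density} and Lemma~\ref{l:sparse} give $\cost(\G)=1$. So the images of the leaves are bounded.

Since $\partial F$ has no periods on $Z$, each component $Z_0$ of the preimage of $Z$ in $X_0$ maps homeomorphically to $Z$. Moreover $G$ is constant on $Z_0$.
The leaf containing $Z_0$ maps into $Z$, by the assumption on $\Phi$, and so equals $Z_0$. Thus $Z$ is the image of a leaf. It is closed and bounded, so compact,
and $Z_0$ is a compact leaf. By Lemma~\ref{l:leaves}, all leaves are compact.

We now know that the fibers of the holomorphic function $f$ on $X_0$ have compact components. Its Stein factorization~\cite{Car} is a proper holomorphic map
$X_0\longrightarrow S_0$ onto a Riemann surface, whose fibers are the leaves. The group $\G_0$ permutes the leaves, so it acts on $S_0$, and the action is properly
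discontinuous because the map is proper. Dividing by the Galois group of $X_0$ over $\hX$ gives the required map.
\end{proof}

\section{The main results}\label{s:main}

\subsection{Proof of Theorem~\ref{t:cover}}

We first construct the proper map, for which we may assume $n\geq 2$. By Theorem~\ref{t:HP} the group $\G$ does not have property (T), so Lemma~\ref{l:map} provides an
admissible map $F$. It has rank one by Proposition~\ref{p:two}. We verify the hypothesis of Proposition~\ref{p:one}, distinguishing two cases.

Suppose that $dF_j\wedge dF_k\not\equiv 0$ for some $j$ and $k$. Then the image of $\Phi=(F_j,F_k)$ has interior points, and contains a regular value by Sard's theorem.
Let $Z$ be a component of the corresponding fiber. Along $Z$ the form $\partial F_j$ is non-zero, and every $\partial F_l$ is a multiple of it. So $\ker\partial F$ is a
complex hyperplane contained in $TZ$, and equals $TZ$ for dimension reasons. Thus Proposition~\ref{p:one} applies.

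Suppose instead that $dF_j\wedge dF_k\equiv 0$ for all $j$ and $k$, with $F_1$ non-constant, say. The meromorphic functions $\partial F_j/\partial F_1$ are then real-valued,
hence constant. So $dF=v\cdot dF_1$ for a vector $v\in\HH$, which is fixed by a subgroup $\G'\subset\G$ of index at most two. The form $dF_1$ descends to a non-zero harmonic form
on $X'=\hX/\G'$, and its periods give a non-zero homomorphism $\G'\longrightarrow\R$. Consequently there is a surjection $\chi\colon\G'\longrightarrow\Z$.

By Proposition~\ref{p:G} we have $\cost(\G')>1$, and the kernel of $\chi$ is not finitely generated. Neither is the kernel of $\pi_1(X')\longrightarrow\Z$. The theorem of
Napier--Ramachandran~\cite{NR}, see also~\cite{De}, says that such a class in $H^1(X';\R)$ is pulled back by a surjective holomorphic map $X'\longrightarrow C'$ to a compact curve.
So $\chi$ is represented by the pullback of a non-zero harmonic form on $C'$, and this pullback has a primitive on $\hX$. Replace $X$ and $\G$ by $X'$ and $\G'$, and $F$ by this primitive, which is admissible of
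rank one. Let $\Phi$ be the map $\hX\longrightarrow C'$, and $Z$ a component of a regular fiber. Locally $G$ is a non-constant holomorphic function of $\Phi$, so $\Phi$ is constant
on leaves. Again Proposition~\ref{p:one} applies.

In all cases we have a proper holomorphic map $\hX\longrightarrow S$ with connected fibers onto a Riemann surface. We return to the original $X$ and $\G$. Since $S$ is not compact,
the fibers are the maximal compact connected analytic subsets of $\hX$, and so are permuted by $\G$. The induced action on $S$ is holomorphic, properly discontinuous and cocompact.
Its kernel $K$ is finite, and $X$ fibers over the compact orbifold curve $C=S/\G$. The group $\G/K$ is a quotient of $\pi_1^{orb}(C)$. As $\G$ is not amenable, $C$ is hyperbolic. \qed

\subsection{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:cost}}

Let $X$ be a normal compact complex space bimeromorphic to a K\"ahler manifold, with fundamental group $\G$ of cost $>1$ and universal covering $\widetilde X$.
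Choose a modification $Y\longrightarrow X$ with $Y$ a compact K\"ahler manifold; if $X$ is a K\"ahler manifold take $Y=X$. Its fibers are connected by normality, so
$\widehat Y=Y\times_X\widetilde X$ is a connected Galois covering of $Y$ with group $\G$. Let $\widehat Y\longrightarrow S$ be given by Theorem~\ref{t:cover}.
This map is constant on the compact connected fibers of $\widehat Y\longrightarrow\widetilde X$, and so descends to a proper holomorphic surjection $\widetilde X\longrightarrow S$ with
connected fibers. Such a map is surjective on fundamental groups. Thus $S$ is simply connected, and $\G/K=\pi_1^{orb}(C)$. Dividing by $\G$ we obtain the map $X\longrightarrow C$
inducing~\eqref{eq:seq}.

Conversely, let $\G$ be any extension~\eqref{eq:seq}. The centralizer of $K$ has finite index, and contains with finite index a central extension of a surface group by a finite Abelian
group. As in~\cite[Lemma~4]{K}, this extension splits over a subgroup of index $\vert K\vert$ in the surface group. So $\G$ has a normal subgroup $\G'$ of finite index which is a surface
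group of genus $\geq 2$. By Serre~\cite{Se}, $\G/\G'$ acts freely on a simply connected projective manifold $W$. Then $\G$ acts freely on the product of $W$ with the unit disk, and the quotient
is a projective manifold with fundamental group $\G$. This proves Theorem~\ref{t:main}.

For these groups $\cost(\G)-1=\ltb(\G)$, since the equality holds for $\G'$ and both sides are multiplicative in the index. Every other infinite K\"ahler group has cost one, and then
$\ltb=0$ by Proposition~\ref{p:G}. This proves Corollary~\ref{c:cost}. \qed

\begin{rem}
The cost of a group is the infimum of the costs of its free probability measure preserving actions. We do not prove that K\"ahler groups have fixed price, meaning that all these actions have the
same cost. In particular we make no claim about rank gradients.
\end{rem}

\section{K\"ahler groups of deficiency zero}\label{s:zero}

In this section $X$ is a compact K\"ahler manifold, $\G=\pi_1(X)$, and $b_1(\G)=2g$. The first step towards Theorem~\ref{t:zero} is a count of cup products of the kind used
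by Catanese~\cite{CatFew} and Amor\'os~\cite{Am}.

\begin{lem}\label{l:alb}
If the Albanese image of $X$ has dimension $\geq 2$, then $\DEF(\G)\leq 2-2g$.
\end{lem}
\begin{proof}
The holomorphic one-forms pulled back by fibrations over curves form countably many proper subspaces of $H^0(X,\Omega^1)$. Choose $\alpha$ outside all of them, and a complement $W$ of $\C\alpha$.
By the Castelnuovo--de~Franchis lemma, $\alpha\wedge\beta\neq 0$ for all non-zero $\beta\in W$, and so the cohomology class $\alpha\bar\alpha\beta\bar\beta$ is non-zero.

Fix a non-zero $\beta_0\in W$, and suppose that
$$
a\,\alpha\bar\alpha+\alpha\bar\beta+\beta'\bar\alpha+b\,\beta_0\bar\beta_0=0
$$
in cohomology, with $a,b\in\C$ and $\beta,\beta'\in W$. Multiplying in turn by $\alpha\bar\alpha$, by $\bar\alpha\beta$ and by $\alpha\bar\beta'$ gives $b=0$, $\beta=0$ and $\beta'=0$, and then $a=0$.
So products of classes of degree one span a space of dimension at least $2g$ in type $(1,1)$, and at least $g-1$ in each of the types $(2,0)$ and $(0,2)$.
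All these classes come from $\G$. Hence $\DEF(\G)\leq b_1(\G)-b_2(\G)\leq 2g-(4g-2)$.
\end{proof}

If the Albanese image is a curve $C$, then $C$ is smooth of genus $g$, and the fibers are connected. Marking the multiple fibers gives an exact sequence
$1\longrightarrow K\longrightarrow\G\longrightarrow\Delta\longrightarrow 1$ with
$$
\Delta=\pi_1^{orb}(C)=\Big\langle x_1,y_1,\ldots,x_g,y_g,z_1,\ldots,z_k\ \Big\vert\ \prod_j[x_j,y_j]\prod_iz_i=1\ ,\ z_i^{m_i}=1\Big\rangle\ ,
$$
in which $K$ is finitely generated~\cite{CatF}.

\begin{prop}\label{p:perfect}
If $g\geq 2$ and $K$ is not perfect, then $\DEF(\G)\leq -1$.
\end{prop}
\begin{proof}
First note that $b_1(K)\neq 1$. Otherwise a subgroup $\Delta'\subset\Delta$ of index $\leq 2$ acts trivially on $H_1(K;\Q)=\Q$. Let $\G'$ be its preimage. The map
$H_2(\G';\Q)\longrightarrow H_2(\Delta';\Q)$ is onto, since a holomorphic surjection from a compact K\"ahler manifold to a curve is surjective on rational homology. The five-term exact
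sequence then shows that $b_1(\G')=b_1(\Delta')+1$ is odd, which is impossible.

Choose a prime $p$ with $r=\dim H_1(K;\mathbb F_p)\geq 1$, and let $\Z_p$ denote the $p$-adic integers. For a finitely generated $\Z_p$-module, or for its Pontryagin dual, we write $d$ for the minimal
number of generators of the module. This is subadditive in extensions, and does not increase on passing to subquotients. Let $L$ be a free $\Z_p$-module of rank one, on which $\Delta$ acts by a character that
is trivial on the $z_i$. Put
$$
B=H_1(K;\Z)\otimes L\ ,\qquad M=\Hom_{\Z_p}(B,\Q_p/\Z_p)\ ,
$$
and let $P\subset H^1(\Delta;M)$ consist of the classes of cocycles vanishing on all the $z_i$. We choose $L$ so that
\begin{equation}\label{eq:P}
d(P)\geq 2g\ .
\end{equation}

If $r\geq 2$, take $L$ trivial. The cocycles in question form the kernel of a homomorphism $M^{2g}\longrightarrow M$, and the coboundaries among them form a subquotient of $M$. So
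$d(P)\geq(2g-2)r\geq 2g$.

If $r=1$, then $B$ is finite cyclic, because $b_1(K)\neq 1$. The values of the character on the $x_j$ and $y_j$ are arbitrary $p$-adic units, and we choose them so that these
generators act trivially on $B$. Then arbitrary values on the $x_j$ and $y_j$, together with the value zero on the $z_i$, define a cocycle. Coboundaries vanish on the $x_j$ and $y_j$. So $P\cong M^{2g}$, and
again~\eqref{eq:P} holds.

Consider the Lyndon--Hochschild--Serre spectral sequence for $H_*(\G;L)$. The term $E^\infty_{1,1}$ is the cokernel of the differential $H_3(\Delta;L)\longrightarrow H_1(\Delta;B)$.
The action of $\Delta$ on the hyperbolic plane shows that $H_3(\Delta;L)$ is generated by the images of the groups $H_3(\langle z_i\rangle;L)$. By naturality, the image of the differential is contained in
the sum of the images of the $H_1(\langle z_i\rangle;B)$, and this sum is annihilated by $P$. Hence $E^\infty_{1,1}$ surjects to the dual of $P$, and $d(E^\infty_{1,1})\geq 2g$.

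After tensoring with $\Q_p$, the map $H_i(\G;L)\longrightarrow H_i(\Delta;L)$ is bijective for $i\leq 1$ and surjective for $i=2$. For trivial $L$ this is a property of the Albanese map, and for $r=1$ it follows
from the five-term sequence, since $B$ is finite. Thus $H_2(\G;L)$ surjects to a free module of rank $\rk H_2(\Delta;L)$, and $E^\infty_{1,1}$ is a subquotient of the kernel. So
$$
d(H_2(\G;L))\geq\rk H_2(\Delta;L)+2g\ .
$$
Finally, the second homology with coefficients in $L$ of a presentation complex for $\G$ is free, and surjects to $H_2(\G;L)$. Computing the Euler characteristic of the complex, we find
$$
1-\DEF(\G)\ \geq\ \rk H_0(\G;L)-\rk H_1(\G;L)+d(H_2(\G;L))\ \geq\ \sum_{i=0}^2(-1)^i\rk H_i(\Delta;L)+2g\ .
$$
As $L$ comes from the ordinary fundamental group of $C$, the alternating sum is $2-2g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:zero}]
Here $g\geq 2$. The Albanese image is a curve by Lemma~\ref{l:alb}, and $K$ is perfect by Proposition~\ref{p:perfect}. Residually solvable groups and locally indicable groups have no
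non-trivial finitely generated perfect subgroups.

The product of a surface group with a cyclic group of prime order is K\"ahler and has deficiency $-1$, see~\cite{K}. So the bound on the deficiency cannot be lowered. For the bound on $b_1$, consider the trefoil group
$B_3=\langle m,b\mid mbm=bmb\rangle$ and its longitude $\lambda=(mb)^3m^{-6}$, which commutes with $m$. Define
$$
\G=\langle m,b,t\mid mbm=bmb\ ,\ tmt^{-1}=m\ ,\ tbt^{-1}=b\lambda\rangle\ .
$$
Conjugating the first relation by $t$ gives $mb\lambda m=b\lambda mb\lambda$. The left-hand side equals $mbm\lambda=bmb\lambda$, and cancellation yields $\lambda=1$.
Therefore $\G=\Z\times B_3/\langle\!\langle\lambda\rangle\!\rangle=\Z\times(\Z^2\rtimes\Z)$, with monodromy of order six. This is the fundamental group of a bielliptic surface. It has $b_1=b_2=2$,
and the presentation shows that its deficiency is zero. The kernel $K=\Z^2$ is not perfect.
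\end{proof}

\begin{rem}
We have not decided whether the perfect kernel in Theorem~\ref{t:zero} can be non-trivial. This includes a purely group-theoretic question: can the product of a surface group of genus $\geq 2$ with a
non-trivial finite perfect group have a balanced presentation?
\end{rem}

\end{document}
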